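\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\nn}[1]{{\left\vert\kern-0.25ex\left\vert\kern-0.25ex\left\vert #1
  \right\vert\kern-0.25ex\right\vert\kern-0.25ex\right\vert}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

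\begin{document}
\title[Strongly Choquet-Deny groups and the FC-centre]{Strongly Choquet-Deny groups, invariant renormings, and the FC-centre}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dantas and Doucha characterized strongly Choquet-Deny groups by the existence of invariant strictly convex renormings, and proved that the finitely generated ones are exactly the virtually abelian ones. We give short self-contained proofs of both theorems. A single elementary induction shows that no countable group whose FC-centre has infinite index is strongly Choquet-Deny. This replaces both the theorem of Frisch, Hartman, Tamuz and Vahidi Ferdowsi and the computation in the Heisenberg group on which the original classification rests.
\end{abstract}

\maketitle

\section{Introduction}

Every separable Banach space has an equivalent strictly convex norm. Mikael de la Salle asked when such a norm can be chosen invariant under a given group of linear isometries (see \cite{AFGR19,Do26} for earlier work on this problem).

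The answer involves harmonic functions. A countable group is \emph{Choquet-Deny} if, for each probability measure whose support generates it, all bounded harmonic functions are constant. Abelian groups have this property \cite{ChoDe60}. By \cite{Ja04,FHTV}, a finitely generated group has it precisely when it is virtually nilpotent. A link with strictly convex norms goes back to Jaworski and Neufang \cite{JaNe07}. Recently, Dantas and Doucha \cite{DD} isolated the variant of the property that governs de la Salle's problem (see Definition~\ref{def:SCD}) and proved the following two theorems.

\begin{thmx}[\cite{DD}]\label{thm:A}
For a countable group $G$, being strongly Choquet-Deny is equivalent to the following property: whenever $G$ acts on a separable Banach space by uniformly bounded linear operators, the action preserves some equivalent strictly convex norm.
\end{thmx}

\begin{thmx}[\cite{DD}]\label{thm:B}
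Among finitely generated groups, the strongly Choquet-Deny ones are exactly the virtually abelian ones.
\end{thmx}

The purpose of this paper is to give simpler proofs. The hard part is the negative half of Theorem~\ref{thm:B}, which in \cite{DD} splits into two cases. Groups that are not virtually nilpotent are excluded by the main theorem of \cite{FHTV}. The remaining groups contain the Heisenberg group $\mathbb H_3(\Z)$. They are excluded by inducing representations from this subgroup, where a counterexample is verified by a long computation with words in doubly exponentially growing elements.

We need none of these steps. Recall that the \emph{FC-centre} of a group consists of the elements with finitely many conjugates. In a finitely generated group that is not virtually abelian it has infinite index, so the following statement covers both cases at once.

\begin{thmx}\label{thm:C}
A countable group whose FC-centre has infinite index is not strongly Choquet-Deny.
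\end{thmx}

The proof is an induction that adds one group element at a time, and it uses nothing beyond B.~H.~Neumann's lemma on coset covers. It also reaches groups not covered in \cite{DD}, such as the Heisenberg group over a countably infinite field of positive characteristic. We do not treat groups that are not virtually abelian but have FC-centre of finite index; none of them is finitely generated.

The proof of Theorem~\ref{thm:A} becomes shorter in two places. The invariant norm comes from one explicit sum of distance functions, instead of a Lindel\"of argument in $X\times X$. Moreover, the Banach space that \cite{DD} builds by duality from a failure of the strong Choquet-Deny property is unnecessary, because right translations on $\ell_\infty(G)$ already do the job.

Several ideas are taken from \cite{DD}: the extreme point criterion, the use of matrix coefficients, and the arguments for abelian groups and cocompact subgroups. We prove all of these in full. The kind of function we look for, one whose averages along two sets of elements differ by a point mass, is that of \cite[Example~5.5]{DD}, which its authors credit in part to an output of ChatGPT. Lemma~\ref{lem:switch} is a version, relative to the FC-centre, of the existence of switching elements in groups with infinite conjugacy classes \cite{FTV,FHTV}. Similar uses of Neumann's lemma appear in \cite{LS} and \cite[Lemma~2.3]{Om}, and are classical in the theory of group rings \cite[Chapter~4]{Pa}. The main new ingredient is Proposition~\ref{prop:main}.

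Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:renorm} proves the extreme point criterion, and Section~\ref{sec:CD} deduces Theorem~\ref{thm:A} from it. In Section~\ref{sec:class} we prove Theorems~\ref{thm:C} and~\ref{thm:B}, and recover the renorming result of \cite{DD} for topological groups with a cocompact abelian subgroup.

\section{Preliminaries and definitions}\label{sec:prelim}

Scalars are real; for complex spaces see Remark~\ref{rem:complex}. Groups are discrete unless they are called topological.

\subsection{Actions on Banach spaces}
A \emph{$G$-Banach space} is a Banach space $X$ on which $G$ acts by linear isometries (continuously, if $G$ is topological). A uniformly bounded action is isometric for the equivalent norm $\sup_{g\in G}\|g\cdot x\|$, so in Theorem~\ref{thm:A} it is enough to consider $G$-Banach spaces.

For $x\in X$, let $C(x)$ be the closed convex hull of $\{\pm g\cdot x\colon g\in G\}$. This set is symmetric, $G$-invariant and contains $0$. For $\mu\in\ell_1(G)$ we write $\mu\cdot x:=\sum_{h\in G}\mu(h)\,h\cdot x$. The vectors $\mu\cdot x$ with $\mu$ in the unit ball $B_{\ell_1(G)}$ form a dense subset of $C(x)$.

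\subsection{Strongly Choquet-Deny groups}
We let $G$ act on $\ell_\infty(G)$ by right translations, $(h\cdot f)(g):=f(gh)$. Thus $(\mu\cdot f)(g)=\sum_h\mu(h)f(gh)$, which is the function denoted by $f\ast\mu^*$ in \cite{DD}. In this notation, \cite[Definition~2.4]{DD} reads as follows.

\begin{definition}\label{def:SCD}
A countable group $G$ is \emph{strongly Choquet-Deny} if the following holds. Let $f\in\ell_\infty(G)$ and $\nu_n,\nu_n'\in B_{\ell_1(G)}$, and put $\mu_n:=(\nu_n+\nu_n')/2$ and $d_n:=(\nu_n-\nu_n')\cdot f$. If
\begin{equation}\label{eq:SCD}
\|f-\mu_n\cdot f\|_\infty\to0\qquad\text{and}\qquad\sum_n\|d_n-d_{n+1}\|_\infty<\infty,
\end{equation}
then some subsequence of $(d_n)$ tends to $0$.
\end{definition}

By \eqref{eq:SCD} the sequence $(d_n)$ converges in norm, so the conclusion just says that its limit is $0$.

\subsection{The FC-centre}
We denote the FC-centre of $G$ by $\Delta$. An element lies in $\Delta$ if and only if its centralizer has finite index, and $\Delta$ is a normal subgroup. We use Neumann's lemma \cite[Lemma~4.1]{Neu} in the following form: \emph{no group is a union of finitely many right cosets of subgroups of infinite index.}

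\section{A criterion for invariant strictly convex renormings}\label{sec:renorm}

The criterion below is from \cite[Theorem~3.1]{DD}. Our proof adapts the familiar device of summing countably many convex functions (see e.g.\ \cite{GMZ}).

\begin{theorem}\label{thm:criterion}
A separable $G$-Banach space $X$ has an equivalent $G$-invariant strictly convex norm if and only if each $x\in X$ is an extreme point of $C(x)$.
\end{theorem}

\begin{proof}
If $\nn{\cdot}$ is such a norm, then $C(x)$ lies in the ball $\{y\colon\nn{y}\leq\nn{x}\}$, of which $x$ is an extreme point.

For the converse, fix a dense sequence $(z_k)_{k\geq1}$ in $X$ and set
\[
p_k(x):=\dist(x,C(z_k)),\qquad P(x):=\|x\|+\sum_{k\geq1}2^{-k}p_k(x).
\]
Each $p_k$ is convex, even, $G$-invariant and $1$-Lipschitz, and $p_k(x)\leq\|x\|$. Hence $P$ is convex, even, $G$-invariant and continuous, and $\|x\|\leq P(x)\leq2\|x\|$. So $\{P\leq1\}$ is the unit ball of an equivalent $G$-invariant norm. As $\{P<1\}$ is open, this norm is strictly convex provided that $P$ is a strictly convex function.

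Suppose that $z=(x+y)/2$ and $P(x)+P(y)=2P(z)$. Since all summands are convex, for every $k$ we have
\[
p_k(x)+p_k(y)=2p_k(z)\leq2\|z-z_k\|.
\]
Every point of $C(z_k)$ is at distance at most $\|z-z_k\|$ from $C(z)$, so $\dist(x,C(z))\leq3\|z-z_k\|$ for all $k$. By density, $x\in C(z)$, and likewise $y\in C(z)$. Since $z$ is extreme in $C(z)$, we get $x=y$.
\end{proof}

The next lemma is \cite[Lemma~3.2]{DD}.

\begin{lemma}\label{lem:cocompact}
Let $H$ be a closed subgroup of a topological group $G$, with $G/H$ compact. If a $G$-Banach space has an equivalent $H$-invariant strictly convex norm $\nn{\cdot}$, then it has a $G$-invariant one.
\end{lemma}

\begin{proof}
The function $gH\mapsto\nn{g^{-1}\cdot x}$ is well defined and continuous, so $q(x):=\max_{g\in G}\nn{g^{-1}\cdot x}$ exists. It is an equivalent $G$-invariant norm. Let $x\neq y$ satisfy $q(x),q(y)\leq1$, and let $g$ attain the maximum for $z=(x+y)/2$. Then $g^{-1}\cdot z$ is the midpoint of two distinct points of the unit ball of $\nn{\cdot}$, so $q(z)=\nn{g^{-1}\cdot z}<1$.
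\end{proof}

\section{The strong Choquet-Deny property and extreme points}\label{sec:CD}

Theorem~\ref{thm:A} is the combination of Theorem~\ref{thm:criterion} with the following equivalence (cf.\ \cite[Theorem~4.1]{DD}).

\begin{theorem}\label{thm:extreme}
A countable group $G$ is strongly Choquet-Deny if and only if each vector $x$ of each separable $G$-Banach space is an extreme point of $C(x)$.
\end{theorem}

\begin{proof}
Assume the extreme point condition. Let $f,\nu_n,\nu_n'$ satisfy \eqref{eq:SCD}, and let $d:=\lim_n d_n$. Then
\[
\nu_n\cdot f=\mu_n\cdot f+\tfrac12d_n\to f+\tfrac12d,\qquad
\nu_n'\cdot f=\mu_n\cdot f-\tfrac12d_n\to f-\tfrac12d,
\]
so $f\pm\frac12d\in C(f)$. The closed span of the orbit of $f$ is a separable $G$-Banach space. Hence $d=0$.

Conversely, let $G$ be strongly Choquet-Deny, and let $x\pm u\in C(x)$ in a $G$-Banach space $X$. Choose $\nu_n,\nu_n'\in B_{\ell_1(G)}$ such that $\nu_n\cdot x$ and $\nu_n'\cdot x$ are within $2^{-n}$ of $x+u$ and $x-u$, respectively. Given $x^*\in X^*$, the formula $(Jy)(g):=x^*(g\cdot y)$ defines a bounded $G$-equivariant operator $J\colon X\to\ell_\infty(G)$. Therefore $f:=Jx$ satisfies \eqref{eq:SCD}, and $d_n\to2Ju$. It follows that $x^*(u)=(Ju)(1_G)=0$. As $x^*$ was arbitrary, $u=0$.
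\end{proof}

\begin{remark}\label{rem:complex}
As in \cite[Remark~4.3]{DD}, Theorem~\ref{thm:A} for complex spaces follows from the real case. An invariant strictly convex real norm $\nn{\cdot}$ on a complex space yields the complex norm $\max_{|\lambda|=1}\nn{\lambda x}$, which is strictly convex by the proof of Lemma~\ref{lem:cocompact}. In the other direction, a real $G$-Banach space embeds equivariantly into its complexification.
\end{remark}

\section{Classification of finitely generated groups}\label{sec:class}

We start with the positive result, following \cite[Theorem~5.3]{DD}. It rests on the classical fact that the identity is an extreme point of the ball of operators, whose proof we include.

\begin{theorem}\label{thm:abelian}
If $G$ is abelian, then each vector $x$ of a $G$-Banach space is an extreme point of $C(x)$.
\end{theorem}

\begin{proof}
Let $x\pm u\in C(x)$, and choose $\nu_n^\pm\in B_{\ell_1(G)}$ with $\nu_n^\pm\cdot x\to x\pm u$. Let $Y$ be the closed span of the orbit of $x$; it contains $u$. On $Y$, the $\nu_n^\pm$ act as contractions that commute with $G$, so $\nu_n^\pm\cdot(g\cdot x)\to g\cdot(x\pm u)$ for all $g$. Hence they converge strongly on $Y$ to contractions $T_\pm$ with $T_++T_-=2\,\mathrm{Id}$. If $y^*$ is an extreme point of $B_{Y^*}$, then $y^*=\frac12(y^*T_++y^*T_-)$ forces $y^*T_+=y^*$. Evaluating at $x$ gives $y^*(u)=0$. By the Krein--Milman theorem for the weak$^*$ compact set $B_{Y^*}$, we conclude that $u=0$.
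\end{proof}

Together with Theorem~\ref{thm:criterion} and Lemma~\ref{lem:cocompact}, this gives \cite[Corollary~5.4]{DD}.

\begin{corollary}\label{cor:cocompact}
If a topological group $G$ has a closed cocompact abelian subgroup, then each separable $G$-Banach space has an equivalent $G$-invariant strictly convex norm.
\end{corollary}

We turn to Theorem~\ref{thm:C}. All the group theory that it needs is in the next lemma.

\begin{lemma}\label{lem:switch}
Suppose that $\Delta$ has infinite index in $G$, and let $N\subseteq G$ be finite. There is $s\in G$ such that, for all $u,v\in N$,
\begin{enumerate}
\item $usu^{-1}N\cap N\Delta=\emptyset$;
\item if $u\Delta\neq v\Delta$, then $usu^{-1}N\cap vsv^{-1}N=\emptyset$;
\item if $u\Delta=v\Delta$, then $usu^{-1}=vsv^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (1) fails, then $s\in\Delta u^{-1}qp^{-1}u$ for some $p,q\in N$. If (2) fails, then $a:=v^{-1}u\notin\Delta$ satisfies $s^{-1}as=v^{-1}qp^{-1}u$ for some $p,q\in N$. The solutions $s$ of such an equation, if there are any, form a right coset of the centralizer of $a$. So the elements $s$ violating (1) or (2) lie in finitely many right cosets of subgroups of infinite index.

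The centralizer $H$ of the finite set $N^{-1}N\cap\Delta$ has finite index, and every $s\in H$ satisfies (3). The cosets above cannot cover $H$, for otherwise finitely many right translates of them would cover $G$, contrary to Neumann's lemma.
\end{proof}

From now on, $\delta$ is the indicator function of $\{1_G\}$.

\begin{proposition}\label{prop:main}
Suppose that $\Delta$ has infinite index in $G$. There are elements $s_1,s_2,\ldots\in G$ and a function $f\colon G\to[-1,1]$ such that
\begin{equation}\label{eq:main}
\sum_{i=1}^\infty\frac1i\,\bigl|f(gs_i)-f(g)-(-1)^i\delta(g)\bigr|\leq4\qquad\text{for all }g\in G.
\end{equation}
\end{proposition}

The idea is to extend $f$, at stage $n$, by disjoint left translates of functions already built, scaled by $1-\frac1n$. On the old support, the scaling makes the $n$-th term at most $1/n^2$. On the translates, it shrinks the earlier terms enough to make room for the $n$-th. We cannot translate $f$ itself, because of the term $\delta$. However, each translate has to match $f\pm\delta$ on only one coset of $\Delta$, and we carry along auxiliary functions for this purpose.

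\begin{proof}
Once $s_1,\dots,s_n$ are chosen, we define, for a finitely supported $\varphi\colon G\to\R$ and $t\in\{0,1\}$, the finitely supported function
\[
V_n^t\varphi(g):=\sum_{i=1}^n\frac1i\,\bigl|\varphi(gs_i)-\varphi(g)-t(-1)^i\delta(g)\bigr|.
\]
Note that $V_n^t(\varphi+\psi)\leq V_n^t\varphi+V_n^0\psi$, and that $V_n^0$ commutes with the left translations $(L_h\varphi)(g):=\varphi(h^{-1}g)$. Put $c_n:=2+\sum_{i=1}^n i^{-2}$, so that $2\leq c_n<4$. We call a function a \emph{patchwork} of a family $\Phi$ if on each coset of $\Delta$ it agrees with some member of $\Phi$.

We construct by induction the elements $s_n$, functions $f_n$, and finite families $\Phi_n$ of functions. All these functions are finitely supported, take values in $[-1,1]$, and satisfy
\begin{enumerate}[label=(\alph*)]
\item $V_n^1f_n\leq c_n$, and $V_n^0\varphi\leq c_n$ for all $\varphi\in\Phi_n$;
\item $f_n+\delta$ and $f_n-\delta$ are patchworks of $\Phi_n$.
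\end{enumerate}
We start with $f_0:=0$ and $\Phi_0:=\{\delta,-\delta\}$.

Let $n\geq1$, suppose that stage $n-1$ is complete, and put $r:=1-\frac1n$. Choose a finite set $N$ that contains $1_G$ and the supports of $f_{n-1}$, of $V_{n-1}^1f_{n-1}$, and of $\varphi$ and $V_{n-1}^0\varphi$ for all $\varphi\in\Phi_{n-1}$. Let $s_n$ be given by Lemma~\ref{lem:switch}. Let $u_1,\dots,u_k\in N$ represent the distinct cosets of $\Delta$ that meet $N$, and put $h_j:=u_js_nu_j^{-1}$. By the lemma, the sets $N\Delta,h_1N,\dots,h_kN$ are pairwise disjoint, and
\begin{equation}\label{eq:shift}
gs_n=(gs_ng^{-1})g=h_jg\in h_jN\qquad\text{for }g\in N\cap u_j\Delta.
\end{equation}

\medskip
\noindent\textbf{Claim 1.} For each patchwork $\psi$ of $\Phi_{n-1}$ there is a finitely supported $\psi^\sharp\colon G\to[-1,1]$ such that
\begin{enumerate}[label=(\roman*)]
\item $\psi^\sharp$ and $V_{n-1}^0\psi^\sharp$ vanish on $N\Delta$;
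\item $V_{n-1}^0\psi^\sharp\leq rc_{n-1}$;
\item $\psi^\sharp(gs_n)=r\psi(g)$ for all $g\in N$.
\end{enumerate}

\smallskip
Choose $\varphi_j\in\Phi_{n-1}$ that agrees with $\psi$ on $u_j\Delta$, and set
\[
\psi^\sharp:=r\sum_{j=1}^kL_{h_j}\varphi_j,\qquad\text{so that}\qquad
V_{n-1}^0\psi^\sharp\leq r\sum_{j=1}^kL_{h_j}V_{n-1}^0\varphi_j.
\]
In both sums the $j$-th term is supported in $h_jN$. Disjointness gives $|\psi^\sharp|\leq1$, (i) and (ii). For $g\in N\cap u_j\Delta$, \eqref{eq:shift} gives $\psi^\sharp(gs_n)=r\varphi_j(g)=r\psi(g)$, which is (iii).

\medskip
\noindent\textbf{Claim 2.} Let either $\varphi=f_{n-1}$ and $t=1$, or $\varphi\in\Phi_{n-1}$ and $t=0$. Put $\psi:=\varphi+t(-1)^n\delta$, which is a patchwork of $\Phi_{n-1}$, and $\varphi':=\varphi+\psi^\sharp$. Then $|\varphi'|\leq1$ and $V_n^t\varphi'\leq c_n$.

\smallskip
The supports of $\varphi$ and $\psi^\sharp$ are disjoint, so $|\varphi'|\leq1$. For every $g\in G$,
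\[
V_n^t\varphi'(g)\leq V_{n-1}^t\varphi(g)+V_{n-1}^0\psi^\sharp(g)+\frac1n\bigl|\varphi'(gs_n)-\varphi'(g)-t(-1)^n\delta(g)\bigr|.
\]
If $g\in N$, then $\varphi'(g)=\varphi(g)$ by (i), and $\varphi'(gs_n)=r\psi(g)$ by (iii), because $gs_n\notin N$. As $|\psi|\leq1$, the right-hand side is at most
\[
c_{n-1}+0+\tfrac1n|r\psi(g)-\psi(g)|\leq c_{n-1}+\tfrac1{n^2}=c_n.
\]
If $g\notin N$, then $V_{n-1}^t\varphi(g)=0$ and $\delta(g)=0$. By (ii) and $c_{n-1}\geq2$, the right-hand side is at most
\[
0+rc_{n-1}+\tfrac2n\leq c_{n-1}.
\]
This proves the claim.

\medskip
Now let $\eta:=(f_{n-1}+(-1)^n\delta)^\sharp$ and define
\[
f_n:=f_{n-1}+\eta,\qquad\Phi_n:=\{\varphi+\varphi^\sharp\colon\varphi\in\Phi_{n-1}\}\cup\{\eta\}.
\]
By (ii), $V_n^0\eta\leq rc_{n-1}+\frac2n\leq c_{n-1}$, and Claim 2 gives the rest of (a). To check (b), consider first a coset inside $N\Delta$. There $\eta$ and all $\varphi^\sharp$ vanish, so $f_n\pm\delta=f_{n-1}\pm\delta=\varphi=\varphi+\varphi^\sharp$ for a suitable $\varphi\in\Phi_{n-1}$. On any other coset $f_{n-1}$ and $\delta$ vanish, so $f_n\pm\delta=\eta$. The induction is complete.

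Since $f_n$ agrees with $f_{n-1}$ on the support of $f_{n-1}$, each sequence $(f_n(g))_n$ is eventually constant. Let $f$ be the pointwise limit. For $m\leq n$ we have $V_m^1f_n\leq V_n^1f_n\leq4$. Letting first $n\to\infty$ and then $m\to\infty$ gives \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take $f$ and $(s_i)$ from Proposition~\ref{prop:main}. Let $I_m^+$ and $I_m^-$ be the sets of even and odd numbers in $\{1,\dots,2m\}$, and put $w_m^\pm:=\sum_{i\in I_m^\pm}1/i$. Then $w_m^\pm\to\infty$, and \eqref{eq:main} gives
\[
\Bigl\|\frac1{w_m^\pm}\sum_{i\in I_m^\pm}\frac1i\,s_i\cdot f-(f\pm\delta)\Bigr\|_\infty\leq\frac4{w_m^\pm}\longrightarrow0.
\]
Thus $f\pm\delta\in C(f)$, and $f$ is not an extreme point of $C(f)$. The closed span of the orbit of $f$ is separable, so by Theorem~\ref{thm:extreme}, $G$ is not strongly Choquet-Deny.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
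Countable virtually abelian groups are strongly Choquet-Deny by Corollary~\ref{cor:cocompact} and Theorem~\ref{thm:A}.

Conversely, let $G$ be finitely generated and strongly Choquet-Deny. By Theorem~\ref{thm:C}, $\Delta$ has finite index, so it is generated by a finite set. Each of these generators has a centralizer of finite index in $G$. The intersection of these centralizers with $\Delta$ is the centre of $\Delta$, which is therefore an abelian subgroup of finite index in $G$.
\end{proof}

\end{document}
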